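\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathcal H^{N-1}}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\lB}{\underline B}
\newcommand{\uB}{\overline B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Densities of Besov functions and the exact remainder in the jump inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
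\maketitle

\begin{abstract}
Hashash and Poliakovsky bounded $\int_{\J_u}|u^+-u^-|^q\,d\Haus$, with the best constant, by the small-scale limit of the $B^{1/q}_{q,\infty}$ energy of $u$. We prove that the same bound holds for the $(N-1)$-dimensional density of the distribution $Du$, wherever this density exists, and that the density has rank at most one. One-sided limits are not needed, and the density can live on a purely unrectifiable set. For $1<q<\infty$ we also turn the original inequality into an identity, whose remainder is the $q$-th power of a distance from $u$ to a space of bounded $BV$ functions. We deduce that equality on a rectifiable set characterizes the Besov closure of $BV\cap L^\infty$. Finally, we show that every $L^q$ function on a rectifiable set is the jump of a function in this closure.
\end{abstract}
\tableofcontents

\section{Introduction}
Below, $\Omega\subset\R^N$ is open and functions take values in $\R^d$. We write $B_r=B_r(0)$, and $\alpha$ for the volume of the unit ball of $\R^{N-1}$ ($\alpha=1$ if $N=1$). Matrices carry the Euclidean norm. \emph{Rectifiable} means Borel and countably $\Haus$-rectifiable.

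For $1\le q<\infty$ and $u\in L^1_{loc}(\Omega)$ put
\[
E_\e(u):=\int_\Omega\int_{\Omega\cap B_\e(x)}\frac{|u(x)-u(y)|^q}{\e^N|x-y|}\,dy\,dx,
\qquad C_N:=\int_{B_1}\frac{|z_1|}{|z|}\,dz .
\]
Let $\lB_{u,q}(\Omega)$ and $\uB_{u,q}(\Omega)$ be the lower and upper limits of $E_\e(u)$ as $\e\to0^+$. For $q=1$ and bounded Lipschitz domains, both equal $C_N|Du|(\Omega)$, by the work of Bourgain, Brezis and Mironescu \cite{BBM} and of D\'avila \cite{Davila}. For $q>1$, Poliakovsky \cite{P} studied the Banach space $BV^q(\Omega)$ with norm
\[
\|u\|_{BV^q}:=\sup_{0<\e<1}E_\e(u)^{1/q}+\|u\|_{L^q(\Omega)} .
\]
He showed that $BV^q(\R^N)=B^{1/q}_{q,\infty}(\R^N)$ and that, for bounded $BV$ functions, only the jumps contribute to the limit.

\begin{definition}[Jump points \cite{AFP,HP1}]
A point $x$ belongs to the \emph{generalized jump set} $\J'_u$ if there are $a\in\R^d\setminus\{0\}$, $\nu\in S^{N-1}$ and $c_r\in\R^d$ such that
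\[
u(x+ry)-c_r\to a\chi_{\{y\cdot\nu>0\}}\quad\text{in }L^1(B_1)\text{ as }r\to0^+ .
\]
The pair $([u](x),\nu_u(x)):=(a,\nu)$ is unique up to sign. If $c_r$ can be taken independent of $r$, then $x$ belongs to the \emph{jump set} $\J_u$, and $[u]=u^+-u^-$ there. We set $[u]=0$ outside $\J'_u$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{P}}]\label{thm:P}
Let $1<q<\infty$, and let $\Omega$ be $\R^N$ or have bounded Lipschitz boundary. Every $u\in BV\cap L^\infty(\Omega)$ lies in $BV^q(\Omega)$ and satisfies
\begin{equation}\label{eq:P}
\lim_{\e\to0^+}E_\e(u)=C_N\int_{\J_u}|[u]|^q\,d\Haus .
\end{equation}
\end{theorem}

Hashash and Poliakovsky \cite{HP1} asked whether \eqref{eq:P} extends to all of $BV^q$. They showed that it does not. Their main result is that one inequality survives.

\begin{theorem}[{\cite[Theorems 1.3 and 3.4]{HP1}}]\label{thm:HP}
For $1\le q<\infty$ and $u\in L^1_{loc}(\Omega)$,
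\begin{equation}\label{eq:HP}
C_N\int_{\J'_u}|[u]|^q\,d\Haus\le\lB_{u,q}(\Omega).
\end{equation}
\end{theorem}

Later work found further classes in which \eqref{eq:P} holds: $BV\cap B^{1/p}_{p,\infty}(\R^N)$ with $p>q>1$ \cite{HP2}, and, locally and for $q=3$, solutions of the planar eikonal equation with finite entropy production \cite{TWW}. Three questions remain. Does the energy control more than the jumps, with the same constant? What is the difference between the two sides of \eqref{eq:HP}? Which functions give equality? To answer them we replace the jump by a linear quantity.

\begin{definition}[Density of $Du$]
For $u\in L^1_{loc}(\Omega)$ and $\overline{B_r(x)}\subset\Omega$ let
\[
M_ru(x):=\frac{N+1}{\alpha}\int_{B_1}u(x+ry)\otimes y\,dy\in\R^{d\times N}.
\]
Let $\Sigma\subset\Omega$ and $A:\Sigma\to\R^{d\times N}$ be Borel. We say that $Du$ \emph{has density $A$ on $\Sigma$} if, as $r\to0^+$, $M_ru\to A$ in $\Haus$-measure on every compact $K\subset\Sigma$ with $\Haus(K)<\infty$.
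\end{definition}

Pointwise convergence on $\Sigma$ suffices. If $u\in BV$, integration by parts shows that $M_ru(x)$ is a weighted mean of $Du(B_\rho(x))/(\alpha\rho^{N-1})$ over $\rho<r$, which explains the name. For any $u$ we have $M_ru\to[u]\otimes\nu_u$ on $\J'_u$, and $M_ru\to0$ at Lebesgue points. Thus our first main result contains Theorem \ref{thm:HP}.

\begin{theorem}\label{thm:A}
Let $1\le q<\infty$ and $u\in L^1_{loc}(\Omega)$. If $Du$ has density $A$ on a Borel set $\Sigma\subset\Omega$, then
\begin{equation}\label{eq:A}
C_N\int_\Sigma|A|^q\,d\Haus\le\lB_{u,q}(\Omega).
\end{equation}
If $\lB_{u,q}(\Omega)<\infty$, then $A=g\otimes\nu$ with $|\nu|=1$, $\Haus$-a.e.\ on $\Sigma$. If moreover $\Sigma$ is rectifiable, $\nu$ can be taken to be its approximate normal.
\end{theorem}

\begin{remark}
The left side of \eqref{eq:A} can be positive, and even equal to the right side, when $\J'_u=\emptyset$ (Examples \ref{ex:1} and \ref{ex:2}). One cannot in general replace $|A|$ by $\liminf_r|M_ru|$ (Example \ref{ex:3}). The proof in \cite{HP1} rests on the rectifiability of $\J'_u$, due to Del Nin \cite{DelNin}. That approach is not available here: a function in $BV^q$ can have nonzero density on a purely unrectifiable set of positive measure (Example \ref{ex:4}).
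\end{remark}

Our second main result computes the remainder in \eqref{eq:HP}. For $\Sigma\subset\Omega$ let
\[
\V(\Sigma):=\{v\in BV\cap L^\infty(\R^N):\ \Haus(\J_v\setminus\Sigma)=0\}.
\]

\begin{theorem}\label{thm:B}
Let $1<q<\infty$, $u\in L^1_{loc}(\Omega)$, and let $\Sigma\subset\J'_u$ be Borel, for instance $\Sigma=\J_u$ or $\Sigma=\J'_u$. Then
\begin{equation}\label{eq:B1}
\lB_{u,q}(\Omega)=C_N\int_\Sigma|[u]|^q\,d\Haus+\inf_{v\in\V(\Sigma)}\lB_{u-v,q}(\Omega),
\end{equation}
and the same holds with $\uB$ on both sides. Suppose in addition that $u\in BV^q(\Omega)$ and that, for some $c>0$,
\begin{equation}\label{eq:thick}
|\Omega\cap B_r(x)|\ge cr^N\qquad\text{for all }x\in\Omega,\ 0<r\le1 .
\end{equation}
Then
\begin{equation}\label{eq:B2}
\uB_{u,q}(\Omega)=C_N\int_\Sigma|[u]|^q\,d\Haus+\dist_{BV^q(\Omega)}\big(u,\V(\Sigma)\big)^q .
\end{equation}
\end{theorem}

Condition \eqref{eq:thick} holds for the sets in Theorem \ref{thm:P}. We do not claim that it is the weakest condition under which \eqref{eq:B2} holds. The restriction $q>1$ is necessary, as any nonzero $u\in C_c^\infty(\Omega)$ shows.

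Next we characterize equality.

\begin{theorem}\label{thm:C}
Let $q$ and $\Omega$ be as in Theorem \ref{thm:P}. For $u\in BV^q(\Omega)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $u$ lies in the closure of $BV\cap L^\infty(\Omega)$ in $BV^q(\Omega)$;
\item[(ii)] $Du$ has a density $A$ on some rectifiable set $\Sigma\subset\Omega$, and
\[
\lim_{\e\to0^+}E_\e(u)=C_N\int_\Sigma|A|^q\,d\Haus .
\]
\end{enumerate}
In particular, every $u\in BV^q(\Omega)$ satisfying \eqref{eq:P} lies in this closure.
\end{theorem}

Jumps cannot replace densities in (ii): Example \ref{ex:2} shows that the class of functions satisfying \eqref{eq:P} is not closed.

\begin{remark}
Let $m:\Omega\subset\R^2\to S^1$ be divergence free, with both Jin--Kohn entropy productions locally finite measures. Tan, Wang and Wu \cite[Theorem B]{TWW} prove that the measures $r^{-1}|m(x+re)-m(x)|^3dx$ converge locally weakly to $|e\cdot\nu_m||[m]|^3\mathcal H^1\llcorner\J_m$, uniformly in $e\in S^1$. This gives \eqref{eq:P} with $q=3$ on each disc $D\subset\subset\Omega$ with $\mathcal H^1(\partial D\cap\J_m)=0$. By Theorem \ref{thm:C}, $m$ is then a limit in $BV^3(D)$ of bounded $BV$ maps, which need not solve the equation.
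\end{remark}

Finally, rectifiability and $q$-summability are the only restrictions on the jumps of a Besov function.

\begin{theorem}\label{thm:D}
Let $1<q<\infty$, let $\Sigma\subset\R^N$ be rectifiable with Borel unit normal $\nu$, and let $g\in L^q(\Sigma,\Haus)$. There is $u\in B^{1/q}_{q,\infty}(\R^N)$ satisfying \eqref{eq:P} such that, up to $\Haus$-null sets, $\J_u=\J'_u=\{g\ne0\}$ and $([u],\nu_u)=\pm(g,\nu)$ on this set.
\end{theorem}

The standard facts (A1)--(A5) used in the proofs are stated in the Appendix.

\section{Blow-ups with constant density}

Call a compact set $K\subset\Omega$ \emph{$\eta$-regular} if $\Haus(K)<\infty$ and there is $r_K>0$ such that
\[
\Haus(K\cap B_r(y))\le(1+\eta)\alpha r^{N-1}\qquad\text{for all }y\in\R^N,\ r<r_K .
\]
For a finite Borel measure $\mu$ on $\Omega$, Fubini's theorem then gives
\begin{equation}\label{eq:fub}
\int_K\mu(B_r(x))\,d\Haus(x)\le(1+\eta)\alpha r^{N-1}\mu(\Omega)\qquad(r<r_K).
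\end{equation}
Both inequalities hold for all $r>0$ with some constant $C_K$ in place of $(1+\eta)\alpha$.

\begin{lemma}\label{lem:reg}
Let $\eta>0$. Every compact $K_0\subset\Omega$ with $\Haus(K_0)<\infty$ contains $\eta$-regular sets $K$ with $\Haus(K_0\setminus K)$ arbitrarily small.
\end{lemma}
\begin{proof}
Let $K_j$ consist of those $x\in K_0$ such that $\Haus(K_0\cap B)\le(1+\eta)\alpha r^{N-1}$ for every open ball $B\ni x$ of radius $r<1/j$. These sets are closed, increasing and $\eta$-regular. By (A2) they cover almost all of $K_0$.
\end{proof}

Let $\mu_\e(B)$ be defined like $E_\e(u)$, with the outer integral restricted to $B\cap\Omega$. Since $M_r$ annihilates constants, Jensen's inequality gives
\begin{equation}\label{eq:M}
|M_{\e/4}u(x)|^q\le C\fint_{B_{\e/4}(x)}\fint_{B_{\e/4}(x)}|u(y)-u(z)|^q\,dy\,dz
\le C\e^{1-N}\mu_\e(B_{\e/4}(x)).
\end{equation}
For a continuous even function $F\ge0$ put
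\[
\mathcal E_F(U,R):=\int_{B_R}\int_{B_1}\frac{F(U(y+z)-U(y))}{|z|}\,dz\,dy,
\]
and write $\mathcal E$ when $F=|\cdot|^q$. If $B_{(R+1)\e}(x)\subset\Omega$, then
\[
\e^{1-N}\mu_\e(B_{R\e}(x))=\mathcal E(u(x+\e\,\cdot),R).
\]

\begin{lemma}\label{lem:profile}
Let $R>1$, $|\nu|=1$ and $U(y)=h(y\cdot\nu)$ with $h\in L^1_{loc}(\R)$. Suppose either that $h=a\chi_{(0,\infty)}$, or that $F=|\cdot|^q$ and $h(t)-h(-t)=a$ for a.e.\ $t>0$. Then
\[
\mathcal E_F(U,R)\ge\alpha(R-1)^{N-1}C_NF(a).
\]
\end{lemma}
\begin{proof}
Fix $z\in B_1$. Keep only those $y$ whose projection on $\nu^\perp$ has length less than $R-1$ and for which $y\cdot\nu$ lies between $0$ and $-z\cdot\nu$. They form a cylinder in $B_R$ of volume $\alpha(R-1)^{N-1}|z\cdot\nu|$. On it, $U(y+z)-U(y)$ equals $\pm a$ in the first case and has mean value $\pm a$ in the second. Apply Jensen's inequality in the second case, and integrate in $z$.
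\end{proof}

The next proposition replaces rectifiability in the proof of Theorem \ref{thm:A}. Its use of analyticity and of the heat equation is borrowed from the study of sets on which spherical means vanish; see Agranovsky and Quinto \cite{AQ}.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $U\in L^1_{loc}(\R^N)$, with $\int_{B_R}|U|$ growing at most polynomially in $R$. Let $A\ne0$ be a matrix and
\[
Z:=\{y:\ M_sU(y)=A\text{ for all }s>0\}.
\]
Assume that $0\in Z$ and $\Haus(Z)>0$. Then $A=a\otimes\nu$ with $|\nu|=1$, and
\[
U(y)=h(y\cdot\nu)\ \text{ a.e.},\qquad h(t)-h(-t)=a\ \text{ for a.e. }t>0 .
\]
Moreover, $Z$ lies in countably many hyperplanes orthogonal to $\nu$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $G_t(s)=(4\pi t)^{-N/2}e^{-s^2/4t}$ and $V(y,t)=\int U(y+z)G_t(|z|)\,dz$. Then $V$ solves the heat equation and is real analytic in $y$. Since $G_t(|z|)=\int_{|z|}^\infty\frac{s}{2t}G_t(s)\,ds$, Fubini's theorem gives
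\[
\nabla V(y,t)=\frac{\alpha}{N+1}\int_0^\infty\frac{s^{N+2}}{4t^2}\,G_t(s)\,M_sU(y)\,ds .
\]
Testing this formula at $y=0$ on the characteristic function of a half-space shows that the weight has total mass $(4\pi t)^{-1/2}$. Hence, for $y\in Z$,
\begin{equation}\label{eq:heat}
\nabla V(y,t)-(4\pi t)^{-1/2}A=0\qquad\text{for all }t>0 .
\end{equation}
This cannot hold for every $y$, because $(4\pi t)^{-1/2}A$ does not solve the heat equation. So, for some $t$, some entry $f$ of the left side is a nonzero analytic function of $y$ that vanishes on $Z$. If $N=1$ we go directly to Step 4.

\textbf{Step 2.} Every zero of $f$ has finite order, so it lies in one of the analytic hypersurfaces $\{\partial^\beta f=0,\ \nabla\partial^\beta f\ne0\}$. Some connected component $S$ of one of them therefore meets $Z$ in positive measure. By analyticity, \eqref{eq:heat} holds on all of $S$. Integrating along curves in $S$ gives
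\begin{equation}\label{eq:chord}
\sqrt{4\pi t}\,\big(V(y,t)-V(y',t)\big)=A(y-y')\qquad(y,y'\in S).
\end{equation}
With $\Theta_y(s)=s^{1-N}\int_{B_s(y)}|U|$, the same representation of $G_t$ yields
\[
\sqrt t\,|V(y,t)|\le C\int_0^\infty\tau^Ne^{-\tau^2/4}\,\Theta_y(\sqrt t\,\tau)\,d\tau .
\]
By (A3) and dominated convergence, this tends to $0$ as $t\to0^+$ for $\Haus$-a.e.\ $y$. Thus \eqref{eq:chord} gives $A(y-y')=0$ for almost all, hence all, $y,y'\in S$. As $A\ne0$, we conclude that $A=a\otimes\nu$ and that $S$ is an open subset of a hyperplane $\Pi\perp\nu$. By analyticity, \eqref{eq:heat} holds on $\Pi$.

\textbf{Step 3.} Choose coordinates with $\nu=e_N$, and let $W=\partial_iV$ with $i<N$. By \eqref{eq:heat}, both $W$ and $\partial_NW=\partial_i\partial_NV$ vanish on $\Pi\times(0,\infty)$. The equation
\[
\partial_N^2W=\partial_tW-\sum_{j<N}\partial_j^2W
\]
shows inductively that every $\partial_N^mW$ vanishes there. Hence $W\equiv0$. Letting $t\to0^+$, we obtain $U(y)=h(y_N)$.

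\textbf{Step 4.} Now $f$ is a nonzero analytic function of $y_N$ alone, which gives the assertion about $Z$. At $y=0$, \eqref{eq:heat} reads
\[
\int_0^\infty\big(h(s)-h(-s)-a\big)\,s\,e^{-s^2/4t}\,ds=0\qquad\text{for all }t>0 .
\]
Uniqueness for the Laplace transform, in the variable $s^2$, completes the proof.
\end{proof}

\section{Properties of $BV^q$-functions}

\subsection{Densities of $BV^q$-functions}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume $\lB_{u,q}(\Omega)<\infty$. If $q=1$, then $u\in BV_{loc}$ by \cite{BBM}. By (A1) and (A4), $A=[u]\otimes\nu_u$ a.e.\ on $\Sigma$, so the assertions follow from (A4) and Theorem \ref{thm:HP}.

Let $q>1$. Choose $\e_k\to0$ with $E_{\e_k}(u)\to\lB_{u,q}(\Omega)$, and write $\mu_k=\mu_{\e_k}$. We first define a function $\Lambda_k$ which is large at the points where a blow-up at scale $\e_k$ could degenerate. We then blow up where $\Lambda_k$ stays bounded, and finally integrate over the centres.

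\textbf{Step 1.} Fix $\eta>0$ and a compact set $K_0\subset\Sigma\cap\{A\ne0\}$ of finite measure. After passing to a subsequence, $M_{s\e_k}u\to A$ a.e.\ on $K_0$ for every rational $s>0$. By Egorov's theorem and Lemma \ref{lem:reg}, there is an $\eta$-regular $K\subset K_0$, with $\Haus(K_0\setminus K)$ as small as we wish, such that
\begin{equation}\label{eq:unif}
M_{s\e_k}u\to A\quad\text{uniformly on $K$, for each rational }s>0 .
\end{equation}
In particular, $A$ is continuous and bounded away from zero on $K$. Put $\sigma=\Haus\llcorner K$ and
\[
e_k(x,R):=\e_k^{1-N}\mu_k(B_{R\e_k}(x)),\qquad
\Lambda_k(x):=\frac{\e_k^{N-1}}{\sigma(B_{\e_k}(x))}+\sum_{j=1}^\infty\frac{e_k(x,j)}{j^{N+1}} .
\]
We claim that
\begin{equation}\label{eq:pen}
L:=\limsup_{k\to\infty}\int\Lambda_k\,d\sigma<\infty .
\end{equation}
The series is controlled by $\int e_k(x,j)\,d\sigma\le C_Kj^{N-1}\mu_k(\Omega)$. For the first term, take a maximal $\e_k/2$-separated set $\{x_i\}\subset K$. The balls $B_{\e_k/4}(x_i)$ are disjoint. For large $k$, each has $\mu_k$-measure at least $c\e_k^{N-1}$, by \eqref{eq:M} and \eqref{eq:unif}. So there are at most $C\e_k^{1-N}$ points $x_i$. The balls $B_{\e_k/2}(x_i)$ cover $K$, and each is contained in $B_{\e_k}(x)$ for each of its points $x$. Therefore
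\[
\int_{B_{\e_k/2}(x_i)}\frac{d\sigma(x)}{\sigma(B_{\e_k}(x))}\le1,
\]
and summing over $i$ proves \eqref{eq:pen}.

\textbf{Step 2.} Fix $x\in K$ and a subsequence along which $\Lambda_k(x)$ is bounded. We show that $A(x)$ has rank one and that, along a further subsequence,
\begin{equation}\label{eq:local}
\liminf_k e_k(x,R)\ge\alpha(R-1)^{N-1}C_N|A(x)|^q\qquad(R>1).
\end{equation}

Let $U_k=u(x+\e_k\,\cdot)-c_k$, with $c_k$ chosen so that $U_k$ has mean zero on $B_{1/4}$. Fix an integer $j$ and let $k$ be large. If $B,B'$ are balls of radius $1/4$ whose centres lie in $B_j$ at distance at most $1/2$, then
\[
\int_B\int_{B'}|U_k(y)-U_k(y')|^q\,dy'\,dy\le e_k(x,j+1)\le Cj^{N+1}.
\]
Each such ball is joined to $B_{1/4}$ by at most $2j$ such steps, and $Cj^N$ such balls cover $B_j$. Hence $\|U_k\|_{L^q(B_j)}\le Cj^{1+(2N+1)/q}$. So a subsequence converges weakly in $L^q_{loc}(\R^N)$ to a function $U$ obeying the same bounds. Since $M_s$ is a convolution with a bounded, compactly supported kernel and $q>1$, the functions $M_sU_k$ are locally equicontinuous. Thus $M_sU_k\to M_sU$ locally uniformly.

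Consider also the measures $\sigma_k(B)=\e_k^{1-N}\sigma(x+\e_kB)$ on $\overline{B_1}$. Their masses are bounded below, because $\Lambda_k(x)$ is bounded, and $\sigma_k(B_\rho(y))\le C_K\rho^{N-1}$ for all balls. A subsequence converges weakly to a nonzero measure $\sigma_\infty$ with the same upper bound. Consequently
\[
\Haus(\supp\sigma_\infty)>0 .
\]

Every $y\in\{0\}\cup\supp\sigma_\infty$ is a limit of points $y_k$ with $x+\e_ky_k\in K$. By \eqref{eq:unif},
\[
M_sU(y)=\lim_kM_sU_k(y_k)=\lim_kM_{s\e_k}u(x+\e_ky_k)=A(x)
\]
for all rational $s>0$, and by continuity for all $s>0$. Proposition \ref{prop:rigid} now gives $A(x)=a\otimes\nu$ and $U(y)=h(y\cdot\nu)$ with $h(t)-h(-t)=a$. The functional $\mathcal E(\cdot,R)$ is convex and, by Fatou's lemma, lower semicontinuous on $L^q(B_{R+1})$. It is thus weakly lower semicontinuous, and \eqref{eq:local} follows from Lemma \ref{lem:profile}.

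Suppose in addition that $K$ lies in a $C^1$ hypersurface $\Gamma$. Then $\supp\sigma_\infty\subset T_x\Gamma$. This support has positive measure and lies in countably many hyperplanes orthogonal to $\nu$. So $\nu$ is normal to $\Gamma$ at $x$.

\textbf{Step 3.} Let $\tau>0$. Step 2 shows that for \emph{every} $x\in K$,
\[
\liminf_{k\to\infty}\big(e_k(x,R)+\tau\Lambda_k(x)\big)\ge\alpha(R-1)^{N-1}C_N|A(x)|^q .
\]
Fatou's lemma, \eqref{eq:fub} and \eqref{eq:pen} give
\[
\alpha(R-1)^{N-1}C_N\int_K|A|^q\,d\Haus\le(1+\eta)\alpha R^{N-1}\lB_{u,q}(\Omega)+\tau L .
\]
Let $\tau\to0$ and $R\to\infty$, then let $K$ exhaust $K_0$, and then let $\eta\to0$. Taking the supremum over $K_0$ and using (A1), we obtain \eqref{eq:A}.

Suppose that one of the assertions about the form of $A$ fails on a set of positive measure. Choose $K_0$ of positive finite measure inside that set. In the rectifiable case, choose it also inside a $C^1$ hypersurface whose normal agrees on $K_0$ with that of $\Sigma$. By \eqref{eq:pen} and Fatou's lemma, $\liminf_k\Lambda_k(x)<\infty$ at some $x\in K$. Step 2 at this point gives a contradiction.
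\end{proof}

\subsection{The remainder in the $q$-jump inequality}

From now on $1<q<\infty$. Let $\Sigma\subset\Omega$ be rectifiable, with Borel unit normal $\nu$. If $\lB_{u,q}(\Omega)<\infty$, Theorem \ref{thm:A} shows that $\nu_u=\pm\nu$ a.e.\ on $\Sigma\cap\J'_u$. We fix the sign of $[u]$ there by taking $\nu_u=\nu$. Theorem \ref{thm:P} in $\R^N$ and Theorem \ref{thm:HP} in $\Omega$ give, for every open $\Omega$,
\begin{equation}\label{eq:PV}
\lim_{\e\to0^+}E_\e(v)=C_N\int_\Sigma|[v]|^q\,d\Haus\qquad(v\in\V(\Sigma)).
\end{equation}

\begin{lemma}\label{lem:pieces}
Let $g\in L^q(\Sigma,\Haus)$. There are disjoint Borel sets $\Sigma_i\subset\Sigma$ of finite measure, covering almost all of $\Sigma$, and functions $v_i\in\V(\Sigma_i)$, such that $[v_i]=g$ a.e.\ on $\Sigma_i$ and $\sum_i\|g\|_{L^q(\Sigma_i)}<\infty$. In particular, $\{[v]:v\in\V(\Sigma)\}$ is dense in $L^q(\Sigma,\Haus)$.
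\end{lemma}
\begin{proof}
Up to a null set, $\Sigma$ is a disjoint union of compact sets $K_j$ such that $g$ is bounded on $K_j$ and $K_j\subset\partial D_j$ for a bounded Lipschitz domain $D_j$. Let $n_j$ be the inner normal of $D_j$. By (A5), some bounded function in $W^{1,1}(D_j)$ has trace $(\nu\cdot n_j)g\chi_{K_j}$. Its extension by zero lies in $\V(K_j)$ and has jump $g$ on $K_j$. Group the $K_j$ into consecutive finite blocks $\Sigma_i$ with $\|g\|_{L^q(\Sigma_i)}\le2^{-i}$ for $i\ge2$, and add the corresponding functions.
\end{proof}

\begin{lemma}\label{lem:F}
Let $F:\R^m\to[0,\infty)$ be continuous and even, and let $w\in L^1_{loc}(\Omega,\R^m)$. Then
\[
C_N\int_{\J'_w}F([w])\,d\Haus\le\liminf_{\e\to0^+}\int_\Omega\int_{\Omega\cap B_\e(x)}\frac{F(w(y)-w(x))}{\e^N|x-y|}\,dy\,dx .
\]
\end{lemma}
\begin{proof}
Define $\mu_\e$ as before, using $F$ and $w$. At $x\in\J'_w$ the functions $w(x+\e\,\cdot)$ converge in $L^1(B_{R+1})$, up to constants, to the jump profile. Fatou's lemma and Lemma \ref{lem:profile} give
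\[
\liminf_{\e\to0^+}\e^{1-N}\mu_\e(B_{R\e}(x))\ge\alpha(R-1)^{N-1}C_NF([w](x)).
\]
Integrate over an $\eta$-regular set $K\subset\J'_w$, apply \eqref{eq:fub}, and conclude as in Step 3 above.
\end{proof}

The next argument adapts the proof of the Brezis--Lieb lemma \cite{BL}.

\begin{proposition}\label{prop:split}
Let $\Sigma\subset\J'_u$ be Borel and $v\in\V(\Sigma)$. If $\e_k\to0$ and $E_{\e_k}(u)$ is bounded, then
\[
E_{\e_k}(u-v)-E_{\e_k}(u)\to D(v):=C_N\int_\Sigma\big(|[u]-[v]|^q-|[u]|^q\big)\,d\Haus .
\]
\end{proposition}
\begin{proof}
By (A4), $\Sigma$ is rectifiable, and a.e.\ point of $\Sigma$ is either a Lebesgue point of $v$ or a jump point of $v$ with the same normal as $u$. It is therefore a generalized jump point of $w=(u,v)$, with jump $([u],[v])$. Both $[u]$ and $[v]$ lie in $L^q(\Sigma)$.

Given $\eta>0$, choose $C_\eta$ so that both even functions
\[
F_\pm(a,b):=\eta|a|^q+C_\eta|b|^q\pm\big(|a-b|^q-|a|^q\big)
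\]
are nonnegative. Write $D_k=E_{\e_k}(u-v)-E_{\e_k}(u)$. Lemma \ref{lem:F} gives
\[
\liminf_k\big(\eta E_{\e_k}(u)+C_\eta E_{\e_k}(v)\pm D_k\big)\ge C_\eta C_N\int_\Sigma|[v]|^q\,d\Haus\pm D(v).
\]
By \eqref{eq:PV} the terms containing $C_\eta$ cancel. Hence $\limsup_k|D_k-D(v)|\le\eta\sup_kE_{\e_k}(u)$, and we let $\eta\to0$.
\end{proof}

To pass from upper limits to norms we use two elementary bounds. For $0<t\le\e<1$ and Lipschitz $\zeta:\R^N\to[0,1]$,
\begin{align}
E_\e(f)&\le(t/\e)^NE_t(f)+Ct^{-1}\|f\|_{L^q}^q,\label{eq:int}\\
E_\e(\zeta f)^{1/q}&\le E_\e(f)^{1/q}+C\Lip(\zeta)\|f\|_{L^q}.\label{eq:cut}
\end{align}
The first follows by splitting the integral at $|x-y|=t$, the second from the triangle inequality. By \eqref{eq:int}, for each $\e_0>0$,
\begin{equation}\label{eq:large}
\sup_k\|f_k\|_{BV^q}<\infty,\quad\|f_k\|_{L^q}\to0\quad\Longrightarrow\quad\sup_{\e_0\le\e<1}E_\e(f_k)\to0 .
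\end{equation}

Distance formulas like the following one are known for many spaces with a supremum-type norm; see Perfekt \cite{Perfekt}. We give a direct proof in our setting.

\begin{lemma}\label{lem:dist}
If \eqref{eq:thick} holds and $w\in BV^q(\Omega)$, then
\[
\dist_{BV^q(\Omega)}\big(w,\Lip_c(\R^N)\big)=b:=\uB_{w,q}(\Omega)^{1/q}.
\]
\end{lemma}
\begin{proof}
For $\phi\in\Lip_c$ we have $E_\e(\phi)=O(\e^{q-1})$. Thus $\uB_{w-\phi,q}(\Omega)=b^q$, and the distance is at least $b$.

\textbf{Step 1.} We construct $\phi_k\in\Lip_c$, bounded in $BV^q(\Omega)$, with $\phi_k\to w$ in $L^q(\Omega)$. For $\delta<1/4$ take a maximal $\delta$-separated set $\{x_i\}\subset\Omega$. Put
\[
\tilde\psi_i(x)=\min\{1,(2-|x-x_i|/\delta)_+\},\qquad\psi_i=\tilde\psi_i\Big/\max\Big\{1,\sum_j\tilde\psi_j\Big\}.
\]
The $\psi_i$ are $C/\delta$-Lipschitz, have bounded overlap, and sum to $1$ on $\Omega$. Let $c_i$ be the mean of $w$ on $\Omega\cap B_\delta(x_i)$, and set
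\[
\phi=\sum_ic_i\psi_i,\qquad\omega(x)=\delta^{-N}\int_{\Omega\cap B_{4\delta}(x)}|w(y)-w(x)|^q\,dy .
\]
Then $\int_\Omega\omega\le C\delta E_{4\delta}(w)\le C\delta$. By \eqref{eq:thick}, $|c_i-w(x)|^q\le C\omega(x)$ whenever $|x-x_i|<3\delta$. Hence, for $x,y\in\Omega$ with $|x-y|<\delta$,
\[
|\phi(x)-w(x)|^q\le C\omega(x),\qquad|\phi(y)-\phi(x)|^q\le C(|x-y|/\delta)^q\,\omega(x).
\]
So $\|w-\phi\|_{L^q}^q\le C\delta$, and $E_\e(\phi)\le C$ for $\e\le\delta$. For $\e>\delta$, \eqref{eq:int} with $t=\delta$ gives $E_\e(w-\phi)\le C$. Now take $\delta=\delta_k\to0$ and multiply $\phi$ by a $1$-Lipschitz cutoff equal to $1$ on $B_k$. By \eqref{eq:cut}, this gives the required sequence.

\textbf{Step 2.} Let $f_k=w-\phi_k$, $L=\sup_k\|f_k\|_{BV^q}$, $\eta>0$ and $t_1=1/2$. Given $t_i$, use \eqref{eq:large} to choose $k_i$ with
\[
\|f_{k_i}\|_{L^q}\le\eta,\qquad E_\e(f_{k_i})^{1/q}\le\eta\quad\text{for }t_i\le\e<1 .
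\]
Then choose $t_{i+1}<t_i$ with $E_\e(f_{k_i})^{1/q}\le b+\eta$ for $\e<t_{i+1}$. Each $\e$ lies in at most one interval $[t_{i+1},t_i)$. Therefore
\[
\Big\|w-\frac1n\sum_{i=1}^n\phi_{k_i}\Big\|_{BV^q}\le b+2\eta+\frac Ln .
\]
Let $n\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:PV}, $E_\e(u)$ and $E_\e(u-v)$ are eventually bounded along the same sequences $\e\to0$. So we may assume $\lB_{u,q}(\Omega)<\infty$. Proposition \ref{prop:split} then gives
\[
\lB_{u-v,q}(\Omega)=\lB_{u,q}(\Omega)+D(v),\qquad\uB_{u-v,q}(\Omega)=\uB_{u,q}(\Omega)+D(v).
\]
By Lemma \ref{lem:pieces}, $\inf_vD(v)=-C_N\int_\Sigma|[u]|^q\,d\Haus$. This proves \eqref{eq:B1} and its version for $\uB$. Since $\V(\Sigma)+\Lip_c(\R^N)=\V(\Sigma)$, Lemma \ref{lem:dist} applied to $w=u-v$ turns the latter into \eqref{eq:B2}.
\end{proof}

\subsection{Functions for which equality holds}

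\begin{proof}[Proof of Theorem \ref{thm:C}]
(i)$\Rightarrow$(ii). Let $v_j\in BV\cap L^\infty(\Omega)$ converge to $u$ in $BV^q$, and put $\Sigma=\bigcup_j\J_{v_j}$. By (A4), $\Sigma$ is rectifiable and $A_j=\lim_{r\to0}M_rv_j$ exists $\Haus$-a.e. Theorem \ref{thm:P} gives
\[
C_N\int_\Sigma|A_j-A_l|^q\,d\Haus\le\|v_j-v_l\|_{BV^q}^q .
\]
So $A_j$ converges in $L^q(\Sigma)$ to some $A$. Since $E_\e(v_j)\to E_\e(u)$ uniformly in $\e$, we get $\lim_\e E_\e(u)=C_N\int_\Sigma|A|^q\,d\Haus$.

If $K\subset\Sigma$ is $1$-regular and $r$ is small, \eqref{eq:M} and \eqref{eq:fub} give
\[
\int_K|M_r(u-v_j)|^q\,d\Haus\le C\|u-v_j\|_{BV^q}^q\qquad\text{for all }j .
\]
Hence $M_ru\to A$ in measure on $K$. By Lemma \ref{lem:reg}, $Du$ has density $A$ on $\Sigma$.

(ii)$\Rightarrow$(i). By Theorem \ref{thm:A}, $A=g\otimes\nu$ with $\nu$ normal to $\Sigma$. Use Lemma \ref{lem:pieces} to choose $v_j\in\V(\Sigma)$ with $[v_j]\to g$ in $L^q(\Sigma)$. Write $E_\e(f)^{1/q}=\|T_\e f\|$, where $T_\e$ is a linear map into the uniformly convex space $L^q(\Omega\times\Omega,\R^d)$. With $b=C_N^{1/q}\|g\|_{L^q(\Sigma)}$, we have
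\[
\lim_\e\|T_\e u\|=b,\qquad\lim_j\lim_\e\|T_\e v_j\|=b .
\]
The distribution $D(u+v_j)$ has density $(g+[v_j])\otimes\nu$ on $\Sigma$. So Theorem \ref{thm:A} gives
\[
\liminf_j\liminf_\e\|T_\e u+T_\e v_j\|\ge2b .
\]
By uniform convexity, or the triangle inequality if $b=0$, $\uB_{u-v_j,q}(\Omega)\to0$. Lemma \ref{lem:dist} now gives (i).
\end{proof}

Let $\rho_\delta$ be a standard mollifier. On $\R^N$, Jensen's inequality gives $E_\e(v*\rho_\delta)\le E_\e(v)$. We use this for small $\e$ and \eqref{eq:large} for the remaining $\e$. Together with \eqref{eq:cut}, this shows that for $v\in BV^q(\R^N)$ and Lipschitz $\zeta:\R^N\to[0,1]$,
\begin{equation}\label{eq:moll}
\limsup_{\delta\to0^+}\|\zeta\,(v-v*\rho_\delta)\|_{BV^q}\le2\,\uB_{v,q}(\R^N)^{1/q}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Take $\Sigma_i$ and $v_i$ from Lemma \ref{lem:pieces}, and write $f^*(x)=\sup_{r>0}\fint_{B_r(x)}|f|$. If $x$ is a Lebesgue point of $v_i$, with value $c$, then $(v_i-v_i*\rho_\delta)^*(x)\to0$ as $\delta\to0$. For small radii this follows from
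\[
\fint_{B_r(x)}|v_i*\rho_\delta-c|\le C\fint_{B_{r+\delta}(x)}|v_i-c| ,
\]
and for the other radii from convergence in $L^1$.

Almost every point of $\Sigma_1\cup\dots\cup\Sigma_{i-1}$ is a Lebesgue point of $v_i$. So we can choose $\delta_i$ such that $w_i=v_i-v_i*\rho_{\delta_i}\in\V(\Sigma_i)$ satisfies $w_i^*\le2^{-i}$ on this union, outside a set of measure at most $2^{-i}$. By \eqref{eq:moll} and \eqref{eq:PV}, we can also require
\[
\|w_i\|_{BV^q}\le2C_N^{1/q}\|g\|_{L^q(\Sigma_i)}+2^{-i}.
\]
Then $u=\sum_iw_i$ converges in $BV^q(\R^N)$. Applying \eqref{eq:PV} to the partial sums $u_n$ gives $\lim_\e E_\e(u)=C_N\int_\Sigma|g|^q\,d\Haus$.

By the Borel--Cantelli lemma, for a.e.\ $x\in\Sigma$ we have $(u-u_n)^*(x)\le2^{-n}$ for all large $n$. Also, for a.e.\ $x\in\Sigma$ and large $n$, $u_n$ has approximate limits on both sides of $\nu(x)^\perp$, with difference $g(x)$. These limits form Cauchy sequences in $n$, so $u$ has one-sided limits at $x$ with the same difference. Finally, \eqref{eq:HP} forces $\Haus(\J'_u\setminus\{g\ne0\})=0$.
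\end{proof}

\section{Examples of pathological behavior of densities}

Let $H=\chi_{(0,\infty)}$. Let $I_1,I_2,\dots$ list the closed dyadic subintervals of $[0,1]$ of length at most $1/2$, in order of nonincreasing length. Every $t\in[0,1]$ belongs to infinitely many $I_k$.

\begin{example}[A density without jumps]\label{ex:1}
On $\Omega=(-1,1)^N$ let $u=H(x_1)+\lambda\sin\log|x_1|$, with $\lambda\ne0$. The increment of $\sin\log|t|$ over a step $h$ is at most $C\min\{1,|h/t|\}$, so $u\in BV^q(\Omega)$. The second term is even in $x_1$. Hence $M_ru=e_1$ on $\Sigma=\Omega\cap\{x_1=0\}$.

The even part of a jump profile is constant, whereas the even parts of the rescalings of $u$ at points of $\Sigma$ stay away from the constants. So $\J'_u=\emptyset$ and \eqref{eq:HP} gives no information. The ratio of the two sides of \eqref{eq:A} tends to $1$ as $\lambda\to0$.
\end{example}

\begin{example}[Convergence in measure is needed in Theorem \ref{thm:C}]\label{ex:2}
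Let $\Omega=(0,1)\times(-1,1)$ and $r_k=4^{-k^2}\le|I_k|/2$. Let $\psi\in C_c^\infty((\frac12,1))$ be nonnegative and nonzero. Put
\[
\phi_k(x)=\Big(1-\frac{\dist(x_1,I_k)}{|I_k|}\Big)_+\psi\Big(\frac{x_2}{r_k}\Big),\qquad u=H(x_2)+\sum_k\phi_k .
\]
Estimating by $\|\phi_k\|_{L^q}$ or by $\|\nabla\phi_k\|_{L^q}$ gives
\[
E_\e(\phi_k)\le C|I_k|\min\{r_k/\e,(\e/r_k)^{q-1}\}.
\]
Hence $\sum_{k\ge n}E_\e(\phi_k)^{1/q}\le C|I_n|^{1/q}$ for all $\e$, and the series converges in $BV^q$. So $u$ lies in the closure of $BV\cap L^\infty$, and $E_\e(u)\to C_2$. By the proof of Theorem \ref{thm:C}, $Du$ has density $e_2$ on $(0,1)\times\{0\}$.

At a point $p=(t,0)$ we have $M_{r_k/2}u(p)\to e_2$. However, there is $c>0$ such that $M_{r_k}u(p)\cdot e_2\ge1+c$ for all large $k$ with $t\in I_k$. Thus $M_ru(p)$ has no limit. Since $u$ is continuous off the segment, $\J'_u=\emptyset$.
\end{example}

\begin{example}[A lower limit does not suffice in Theorem \ref{thm:A}]\label{ex:3}
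Let $N=1$ and $q>2$, and identify the target $\R^2$ with $\mathbb C$. For real $\theta\in C_c^\infty((0,2))$ and small $a>0$ put
\[
\phi(t)=e^{ia\theta(t)}\big(1+\tfrac{ia}2t\theta'(t)\big),\qquad U(t)=\tfrac12\sgn(t)\,\phi(|t|).
\]
Then $M_rU(0)=2r^{-2}\int_0^rt\phi(t)\,dt=e^{ia\theta(r)}$. Pairs of points on the same side of $0$ contribute $O(a^q)$ to the energy on $\R$. Hence
\[
E_1(U)=2\int_0^1\fint_0^h\Big|\frac{\phi(t)+\phi(h-t)}2\Big|^qdt\,dh+O(a^q)=2+qQ(\theta)a^2+o(a^2),
\]
where, with $\psi=\theta+t\theta'/2$,
\[
Q(\theta)=\int_0^1\fint_0^h\Big(\tfrac14\big(\psi(t)+\psi(h-t)\big)^2-\theta(t)^2-t\theta(t)\theta'(t)\Big)dt\,dh .
\]
For $\theta(t)=t$ this equals $\frac13(\frac9{16}-\frac23)<0$. Cutting off near $0$ and beyond $1$, we find an admissible $\theta$ with $Q(\theta)<0$. Fix $a$ such that $E_1(U)<2=C_1$.

Let $W=U-\frac12\sgn\in C_c^\infty(\R\setminus\{0\})$. On $\R$ we have $E_\e(W(\cdot/\rho))=E_{\e/\rho}(W)$, which tends to $0$ as $\e/\rho$ tends to $0$ or to $\infty$. So, if $\e_k$ decreases fast enough,
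\[
u=\tfrac12\sgn+\sum_kW(\cdot/\e_k)
\]
lies in $BV^q((-1,1))$ and satisfies $|M_ru(0)|=1$ for all $r$, while $\lB_{u,q}((-1,1))\le E_1(U)<C_1$.
\end{example}

\begin{example}[A density on a purely unrectifiable set]\label{ex:4}
For every $1<q<\infty$ there are a scalar $u\in BV^q(\R^2)$ and a compact, purely unrectifiable set $K$ with $0<\mathcal H^1(K)<\infty$, such that $M_ru\to e_2$ uniformly on $K$.

\textbf{Step 1: a profile.} Let $\beta$ be $2$-periodic, equal to $0$ on $(0,1)$ and to $1$ on $(1,2)$. The function $P(t)=\sgn(t)\beta(t)$ jumps by $1$ at $b=0$ and at $b=1$. For both values of $b$,
\[
P(b+t)-P(b-t)=1\qquad\text{for a.e. }t>0 .
\]
For $L\ge2$ let $P_L=P$ on $(-L,L)$ and $P_L=H$ elsewhere. The two identities hold for $P_L$ when $|t-L|>1$. For a function $h(x_2)$, the value of $M_s$ at height $b$ is
\[
e_2\int_0^13\tau\sqrt{1-\tau^2}\,\big(h(b+s\tau)-h(b-s\tau)\big)\,d\tau .
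\]
So, for $h=P_L$, we have $|M_s-e_2|\le C/L$ at heights $0$ and $1$, for all $s>0$.

\textbf{Step 2: the induction.} We construct $u_k\in BV\cap L^\infty(\R^2)$, decreasing finite unions $T_k$ of disjoint compact intervals, and locally constant functions $f_k:T_k\to\R$. Write $p_k(t)=(t,f_k(t))$ and $K_k=p_k(T_k)$. We require:
\begin{enumerate}
\item[(a)] $u_k-H(x_2-b)$ is smooth near each segment of $K_k$, where $b$ is its height, and $\int_{\J_{u_k}}|[u_k]|^q\,d\mathcal H^1\le2$.
\end{enumerate}
Start with $T_0=[0,1]$, $f_0=0$, $r_0=s_0=1$, and $u_0$ a suitable cutoff of $H(x_2)$. Below, constants do not depend on $k$.

At stage $k$, delete from $T_{k-1}$ the open $\tau_k$-neighbourhood of $\partial T_{k-1}\cup\partial I_k$, with $\tau_k$ small. Choose $s_k<\min\{\tau_k,s_{k-1}/2\}$ such that, on each ball of radius $2s_k$ centred on $K_{k-1}$, the function $u_{k-1}-H(x_2-b)$ is smooth with oscillation at most $|I_k|$. Take a small $r_k<2^{-k}\min\{s_k,r_{k-1}\}$, and delete also a thin open neighbourhood of $r_k\mathbb Z$. Call what remains $T_k$; we arrange that $|T_{k-1}\setminus T_k|\le2^{-k-1}$. With $L=1/|I_k|$ set
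\begin{align*}
f_k(t)&=f_{k-1}(t)+r_k\chi_{I_k}(t)\,\beta(t/r_k),\\
\tilde u(x)&=u_{k-1}(x)+\chi_{T_{k-1}\cap I_k}(x_1)\,(P_L-H)\Big(\frac{x_2-f_{k-1}(x_1)}{r_k}\Big).
\end{align*}
By Step 1, $\tilde u$ has the smoothness property in (a) along $K_k$, and $|M_s\tilde u-e_2|\le C|I_k|$ on $K_k$ for $s\le s_k$.

The difference $\tilde u-u_{k-1}$ is bounded by $1$. As $r_k\to0$, it tends to $0$ in $L^q$, and its total variation is at most $CL|I_k|+o(1)$. So for small $r_k$ its $BV^q$ norm is at most $C$, and $\uB_{\tilde u,q}(\R^2)\le C$. We now smooth out the jumps away from $K_k$:
\[
u_k=\tilde u-(1-\zeta)(\tilde u-\tilde u*\rho_\delta).
\]
Here $\zeta\in C_c^\infty(\R^2,[0,1])$ equals $1$ near $K_k$. Since $[u_k]=\zeta[\tilde u]$ and $\int_{K_k}|[\tilde u]|^q\,d\mathcal H^1\le1$, property (a) holds if $\supp\zeta$ is close enough to $K_k$. For small $\delta$, \eqref{eq:moll} gives $\|u_k-u_{k-1}\|_{BV^q}\le C_*$.

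Taking first $r_k$ and then $\delta$ small enough, we obtain for all $t\in T_k$:
\begin{enumerate}
\item[(b)] $|M_su_k(p_k(t))-e_2|\le C|I_k|$ for $s\le s_k$;
\item[(c)] $|M_su_k(p_k(t))-M_su_{k-1}(p_{k-1}(t))|\le2^{-k}$ for $s\ge s_k$;
\item[(d)] $\|u_k-u_{k-1}\|_{L^q}\le2^{-k}$, and $m_k:=\sup_{\e<1}E_\e(u_k)^{1/q}$ satisfies
\[
m_k\le\max\{m_{k-1}+2^{-k},\ C_*+(3C_2)^{1/q}\}.
\]
\end{enumerate}
Indeed, (b) holds because $u_k-\tilde u$ vanishes on a fixed neighbourhood of $K_k$ and tends to $0$ in $L^q$ with $\delta$. For (c), use the smallness of $\|u_k-u_{k-1}\|_{L^q}$ and the continuity of translations in $L^q$. For (d), fix $\e_0$ with $E_\e(u_{k-1})\le3C_2$ for $\e<\e_0$, and use \eqref{eq:large} for $\e\ge\e_0$.

By (d) and Fatou's lemma, $u_k$ converges in $L^q$ to some $u\in BV^q(\R^2)$. Let $T=\bigcap_kT_k$, so that $|T|\ge1/2$, and let $K$ be the graph over $T$ of the continuous function $f=\lim_kf_k$. By (b) and (c),
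\[
|M_su-e_2|\le C|I_k|+2^{-k}\quad\text{on $K$, for }s_{k+1}\le s\le s_k .
\]

\textbf{Step 3: the set $K$.} We have $|f-f_k|\le2^{-k}r_k$, and $f_{k-1}$ is constant within distance $\tau_k$ of each point of $T$. So the part of $K$ above an interval of length $r_k$ has diameter at most $Cr_k$. It follows that
\[
\mathcal H^1(K\cap(G\times\R))\le C|G|\qquad\text{for compact }G\subset\R .
\]
In particular, $1/2\le\mathcal H^1(K)<\infty$.

Suppose that $K$ meets a compact $C^1$ arc in positive length. The points of the arc with vertical tangent project onto a compact null set. Hence $f$ agrees with a Lipschitz function on a set $G\subset T$ with $|G|>0$. Let $t\in G$ be a density point of $G$, consider the infinitely many $k$ with $t\in I_k$, and let $z_k\in r_k\mathbb Z$ be nearest to $t$. There are points $t_k^\pm\in G$ on opposite sides of $z_k$ with $|t_k^+-t_k^-|=o(r_k)$. But
\[
|f(t_k^+)-f(t_k^-)|=(1+o(1))\,r_k,
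\]
a contradiction. Thus $K$ is purely unrectifiable.
\end{example}

\begin{remark}
In Example \ref{ex:4}, the mean oscillation of $u$ on $B_r(x)$ has positive lower limit at every $x\in K$, since it controls $|M_ru(x)|$. For $BV^q$ functions, the set $\mathcal S''_u$ of all such points is $\sigma$-finite for $\Haus$; see \cite[Theorem 1.5]{HP1}, and \cite{HP3} for metric spaces. The example shows that $\mathcal S''_u$ need not be rectifiable.
\end{remark}

\section{Appendix}
We used the following known results.

\begin{enumerate}
\item[(A1)] (\cite[2.10.48]{F}) For a Borel set $S$, $\Haus(S)$ is the supremum of $\Haus(K)$ over compact $K\subset S$ of finite measure. The same therefore holds for integrals of nonnegative Borel functions.

\item[(A2)] (Upper convex density, \cite[Theorem 2.3]{Fal}) Let $K$ be compact with $\Haus(K)<\infty$. For $\Haus$-a.e.\ $x\in K$,
\[
\limsup_{r\to0^+}\ \sup_{|y-x|<r}\frac{\Haus(K\cap B_r(y))}{\alpha r^{N-1}}\le1 .
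\]

\item[(A3)] (\cite[Section 2.4.3]{EG}) If $U\in L^1_{loc}(\R^N)$, then $s^{1-N}\int_{B_s(y)}|U|\to0$ as $s\to0^+$ for $\Haus$-a.e.\ $y$.

\item[(A4)] For $u\in L^1_{loc}$, the set $\J'_u$ is rectifiable (\cite{DelNin}; see also \cite[Section 2]{HP1}). For $v\in BV_{loc}$, $\Haus$-a.e.\ point is a Lebesgue point or lies in $\J_v$, and $\nu_v$ is a.e.\ the approximate normal of $\J_v$ (Federer--Vol'pert, \cite[Theorem 3.78]{AFP}).

\item[(A5)] (\cite{G}) For a bounded Lipschitz domain $D$, the trace operator maps $W^{1,1}(D)$ onto $L^1(\partial D)$. By truncation, a bounded trace has a bounded extension.
\end{enumerate}

\end{document}
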